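# Quantum Non-anticommutative N=2 Supersymmetric Gauge Theory with an Arbitrary Gauge Group

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the classical and quantum master functions of the four-dimensional *non-anticommutative* (NAC) N=2 supersymmetric gauge theory with a singlet deformation parameter $P$. The classical master function is given in closed form for any gauge group, including $SU(3)$, and its non-abelian scalar potential is always unbounded from below. For any simple gauge group we show that the theory is renormalizable to all loop orders with a single $P$-independent counterterm, and we find its perturbatively exact master function. With superconformal matter the theory is finite. For $SU(N)$, imaginary $P$ and a single-trace action, we sum over all instantons at finite $P$ and arbitrary coupling. The resulting master function is finite and convex, so that quantum corrections remove the classical instability from the two-derivative effective action.

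## 1 Introduction

In Euclidean superspace the chiral fermionic coordinates can be made to obey a Clifford algebra while the anti-chiral ones still anticommute. Such *Non-AntiCommutative* (NAC) deformations describe D-branes in certain supergravity backgrounds, and they usually break half of the supersymmetry [1].

N=2 superspace admits a deformation that breaks none of it [2]. This deformation is defined by

$$\{\theta^\alpha_i,\theta^\beta_j\}_\star=-2iP\,\varepsilon^{\alpha\beta}\varepsilon_{ij}\,, \tag{1.1}$$

with the star product built from the supercovariant derivatives $D^i_\alpha$. Ferrara and Sokatchev [2] expressed the deformed gauge theory in terms of the ordinary anti-chiral N=2 superfield strength $\overline W$. For a gauge-invariant function $H$, let

$$S[H]=c\int d^4x_R\,d^4\bar\theta\;H(\overline W)\,, \tag{1.2}$$

where $c$ is a normalization constant. The NAC action is $S[\kappa h]$, where $\kappa>0$ is a coupling constant and

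$$h(\overline W)={\rm Tr}_R\,f(\overline W)\,,\qquad f(x)=\left(\frac{x}{1+Px}\right)^2 . \tag{1.3}$$

Here $R$ is a faithful representation of the Lie algebra of the compact gauge group. The function $h$ determines the component action and is called the *master function*.

Ketov and Sasaki calculated $h$ for $SU(2)$ [3] and for $SU(2)\times U(1)$ [4], and obtained the first two terms of its expansion for $SU(3)$ [4]. Their scalar potentials were singular or unbounded from below. They asked in ref. [4] whether the theory is renormalizable, and whether quantum corrections stabilize its vacuum.

To our knowledge both questions have remained open. Renormalizability is known for N=1/2 theories, where power counting is combined with a pseudo R-symmetry [5]. It is also known for the abelian N=(1,0) models, in which the singlet deformation is built from the supercharges [6]. By contrast, a Wess-Zumino model deformed with supercovariant derivatives was found to be non-renormalizable [7].

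On the non-perturbative side, Nekrasov's instanton sum allows for higher Casimirs in the microscopic action [8]. Nekrasov and Okounkov reduced that sum to a convex variational problem, and noted that single-trace deformations modify the problem in a simple way [9,10]. Marshakov and Nekrasov solved the deformed problem with the higher couplings treated as nilpotent parameters [11]. This gives the theory (1.3) as a power series in $P$. The instability, however, sits at $|P\overline W|\sim1$, where a formal series gives no information.

In this paper we extend the results of ref. [4] to all gauge groups and then to the quantum theory. Our main results are the all-order renormalization formula (4.7), the perturbatively exact master function (4.8), and the non-perturbative $SU(N)$ master function (5.12) together with its convexity. The last of these holds at finite $P$ and involves no ansatz for a spectral curve.

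The trace in eq. (1.3) is calculated in sect. 2, and the classical potential in sect. 3. Sect. 4 deals with renormalization. In sect. 5 we perform the instanton sum. In sect. 6 we check its limits and prove stability. Sect. 7 summarizes the results and their scope.

## 2 Calculation of the trace for any gauge group

Since $f(x)=-\partial_P^2\ln(1+Px)$, summing over the eigenvalues of $\overline W$ gives

$$h=-\frac{\partial^2\ln\Delta}{\partial P^2}=\frac{(\partial_P\Delta)^2-\Delta\,\partial_P^2\Delta}{\Delta^2}\,,\qquad \Delta={\det}_R(1+P\overline W)\,. \tag{2.1}$$

This is an identity between rational functions of the components $\overline W{}^I$ in an orthonormal basis of the Lie algebra. It therefore holds for commuting superfields as well.

(i) For the $3\times3$ representation of $SU(2)\times U(1)$ used in ref. [4], the eigenvalues are $\overline W{}^0$ and $\overline W{}^0\pm(\overline W{}^I\overline W{}^I)^{1/2}$, with $I=1,2,3$. Equation (2.1) then gives eq. (2.13) of that paper.

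(ii) For $SU(3)$ in the Gell-Mann basis, let $\sigma_2=\overline W{}^I\overline W{}^I$ and $\sigma_3=d^{IJK}\overline W{}^I\overline W{}^J\overline W{}^K$. The fundamental eigenvalues obey $\sum a_l=0$, $\sum a_l^2=\sigma_2/2$ and $\sum a_l^3=\sigma_3/4$. The elementary symmetric functions of the three numbers $(a_l-a_k)^2$ are then $\frac32\sigma_2$, $\frac9{16}\sigma_2^2$ and $\frac1{16}(\sigma_2^3-3\sigma_3^2)$. In the adjoint representation we thus have

$$\Delta=\left(1-\tfrac34P^2\sigma_2\right)^2-\tfrac1{16}P^6\left(\sigma_2^3-3\sigma_3^2\right), \tag{2.2}$$

which determines $h$ to all orders. Its expansion begins with

$$h=3\sigma_2+\tfrac{27}{4}P^2\sigma_2^2+\tfrac{15}{16}P^4\left(11\sigma_2^3-6\sigma_3^2\right)+\ldots \tag{2.3}$$

The first two terms agree with eq. (5.2) of ref. [4] if the parameter there is read as $\tilde P=iP$.

We also need the second derivatives $h_{IJ}$. At a point with eigenvalues $x_\mu$ in $R$, and for hermitian $X$, they follow from the Daleckii-Krein formula [12],

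$$h_{IJ}X^IX^J=\sum_{\mu,\nu}f'[x_\mu,x_\nu]\,|X_{\mu\nu}|^2\,,\qquad f'[x,y]\equiv\frac{f'(x)-f'(y)}{x-y}\,. \tag{2.4}$$

Using $f'(x)=2x/(1+Px)^3$, we find

$$f'[x,y]=2\,\frac{1-3P^2xy-P^3xy(x+y)}{(1+Px)^3(1+Py)^3}\,. \tag{2.5}$$

## 3 Classical NAC-deformed scalar potential

The component form of the action (1.2) is known for any $H$ [13]. The gauge kinetic matrix is $H_{IJ}(\bar\phi)$, and in the normalization of ref. [4] the scalar potential is

$$V=\tfrac14H_I(\bar\phi)\,[\phi,[\phi,\bar\phi]]^I=\tfrac14H_{IJ}(\bar\phi)\,C^IC^J\,,\qquad C=i[\phi,\bar\phi]\,. \tag{3.1}$$

The two forms are equal because $H$ is gauge invariant.

As in refs. [3,4], the fields $\phi$ and $\bar\phi$ are hermitian and independent. We call the theory *stable* when $H$ is finite and convex. The potential is then finite and non-negative, and the gauge kinetic matrix has no negative eigenvalues.

Let us rotate $\bar\phi$ to an element $a$ of the Cartan subalgebra, and let $\phi_\gamma$ be the component of $\phi$ along the root $\gamma$. Then

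$$V=\tfrac14\sum_\gamma\gamma(a)\,\gamma(\nabla H)\,|\phi_\gamma|^2\,. \tag{3.2}$$

For $H=h$, eqs. (2.4) and (2.5) give the potential explicitly for any gauge group,

$$V=\frac12\sum_{\mu,\nu}\frac{1-3P^2x_\mu x_\nu-P^3x_\mu x_\nu(x_\mu+x_\nu)}{(1+Px_\mu)^3(1+Px_\nu)^3}\,(x_\mu-x_\nu)^2\,|\phi_{\mu\nu}|^2\,. \tag{3.3}$$

With the eigenvalues $x$ and $x\pm y$, this is eq. (4.12) of ref. [4].

We consider two cases in which $h$ is real. In the first, $P$ is real. In the second, $P=ip$ is imaginary and $R$ is self-conjugate, so that $f$ can be replaced by its even part,

$$h={\rm Tr}_R\,t(\overline W)\,,\qquad t(x)=\frac{x^2(1-p^2x^2)}{(1+p^2x^2)^2}\,. \tag{3.4}$$

Suppose that $V$ is bounded from below. Since $V$ is quadratic in $\phi$, each coefficient in eq. (3.2) must then be non-negative. Take $a\ne0$ in a simple factor of the gauge algebra, and sum these coefficients over the roots of that factor. The sum is the Killing product of $a$ and $\nabla h$. Hence $h(sa)$ must be non-decreasing in $s>0$ wherever it is regular.

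This fails in both cases. For real $P\neq0$, the eigenvalues of $a$ have both signs, so the ray meets a double pole at which $h\to+\infty$, and $h$ decreases beyond it. For imaginary $P\neq 0$, we have $h(0)=0$, whereas $h(sa)$ has a negative limit because $t(\pm\infty)=-1/p^2$. Therefore *the classical potential is unbounded from below for every non-abelian gauge group*.

For imaginary $P$ the loss of convexity is nevertheless limited. With $z=p^2x^2$ we have

$$t''(x)=\frac{2(1-14z+9z^2)}{(1+z)^4}=-\frac{27}{16}+\frac{(3z-1)^2(3z^2+14z+59)}{16(1+z)^4}\,. \tag{3.5}$$

As $t'[x,y]$ is an average of $t''$, eq. (2.4) yields

$$h_{IJ}X^IX^J\ \ge\ -\tfrac{27}{16}\,{\rm Tr}_RX^2\,. \tag{3.6}$$

The constant is independent of $p$ and of the gauge group. It cannot be improved, since equality occurs for the adjoint of $SU(2)$ at $z=1/3$.

## 4 Renormalization, and the perturbative master function

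From now on the gauge group is simple. The action (1.3) has vertices of arbitrarily high dimension, so that ordinary power counting would allow infinitely many counterterms.

We use the background field method in harmonic superspace [14,15], expanding in loops and in $P$. We also allow massless hypermultiplets $q^+$ in a representation $R'$. Their action is not deformed [2].

Our setting is the usual one for superspace non-renormalization theorems. The regularization is taken to respect N=2 supersymmetry, gauge invariance and R-charge counting. Subdivergences are removed by the counterterms of lower order, up to redefinitions of the quantum fields.

Buchbinder, Kuzenko and Ovrut [15] established two properties of every background supergraph of the undeformed theory, apart from the one-loop determinants:

(a) it reduces to a single integral over $d^4\theta\,d^4\bar\theta$;

(b) in the $\tau$-frame it depends on the gauge background only through the harmonic-independent connections $(A_m,A^i_\alpha,\bar A_{i\dot\alpha})$ and their derivatives.

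Their derivation requires of the gauge vertices only that they are full superspace integrals, and that the background enters them at most through covariant derivatives. We first verify this for the vertices of $S[H]$ with any $H$.

In the conventions of ref. [2] we have $\overline W=(D^+)^2V^{--}$ and $\nabla^{\pm\pm}\overline W=0$. Varying the harmonic zero-curvature condition gives $\nabla^{++}\delta V^{--}=\nabla^{--}\delta V^{++}$. The gauge singlets $Y^{\pm\pm}=H_I(\overline W)\,\delta V^{\pm\pm I}$ therefore obey

$$D^{++}Y^{--}=D^{--}Y^{++}\,. \tag{4.1}$$

It follows that their isospin-one harmonics have the same coefficient $Y^{ij}$. Only those harmonics contribute to $\int du\,(D^\pm)^2Y^{\mp\mp}$, so the two integrals are equal. Hence

$$\delta S[H]=c\int d^4x\,d^4\bar\theta\,du\;(D^-)^2\left[H_I(\overline W)\,\delta V^{++I}\right]. \tag{4.2}$$

Now shift $V^{++}$ by $r\,v^{++}$, where $v^{++}$ is the quantum field and $0\le r\le1$. Let $v_r^{--}$ be the resulting shift of $V^{--}$, so that $\overline W$ is shifted by $w_r=(D^+)^2v_r^{--}$. Since $D^+_\alpha$ annihilates $\overline W$, $w_r$ and $v^{++}$, we can write

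$$\left[H_I(\overline W+w_r)-H_I(\overline W)\right]v^{++I}=(D^+)^2\int_0^1ds\,H_{IJ}(\overline W+sw_r)\,v^{++I}v_r^{--J}\,. \tag{4.3}$$

Up to a constant factor and total derivatives, $(D^-)^2(D^+)^2$ is $\int d^4\theta$. Integrating eq. (4.2) over $r$, we find that the terms of second and higher order in $v^{++}$ add up to

$${\rm const}\int d^4x\,d^4\theta\,d^4\bar\theta\,du\int_0^1dr\int_0^1ds\;H_{IJ}(\overline W+sw_r)\,v^{++I}v_r^{--J}\,. \tag{4.4}$$

The integrand is background gauge invariant and can be evaluated in the $\tau$-frame. There $v_r^{--}$ is Zupnik's power series in $r\,v^{++}$ [14], which contains no background fields, and $D^+_\alpha$ becomes the covariant derivative.

We keep the undeformed propagators and treat all $P$-dependent terms of eq. (4.4) as vertices, including those quadratic in $v^{++}$. Properties (a) and (b) then hold for every graph that has at least one vertex. The overall divergence of such a graph is a sum of terms

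$$M^k(\ln M)^j\int d^4x\,d^4\theta\,d^4\bar\theta\,du\;{\cal L}\,,\qquad k\ge0\,, \tag{4.5}$$

where $M$ is the cutoff and ${\cal L}$ is a local function of the connections, the hypermultiplets and their derivatives.

Next we combine a dilatation with an R-transformation, following the idea of ref. [5]. We choose the combination that rescales $x$ and $\bar\theta$ by the same factor and leaves $\theta$ fixed. It preserves eq. (1.1) at fixed $P$, and it assigns the following weights:

| weight | objects |
|---|---|
| 0 | $D^i_\alpha,\ A^i_\alpha,\ V^{\pm\pm},\ \overline W,\ P$ |
| 1 | $\partial_m,\ A_m,\ \bar D_{i\dot\alpha},\ \bar A_{i\dot\alpha},\ q^+,\ M$ |
| 2 | $W$ |

The measures $d^4x\,d^4\bar\theta$ and $d^4\theta$ have weight zero, and the whole action is invariant. The integrand ${\cal L}$ in eq. (4.5) must therefore have weight $-k$. No object has negative weight. Hence $k=0$, and ${\cal L}$ is built only from $A^i_\alpha$ and its $D^j_\beta$-derivatives.

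At each order the total divergence is gauge invariant, although ${\cal L}$ itself might be of Chern-Simons type. Gauge invariance is an algebraic identity here, so we may evaluate the divergence in any complexified gauge. We take the anti-chiral basis, in which $D^i_\alpha=\partial/\partial\theta_i^\alpha$, and use the constraints $\{{\cal D}^i_\alpha,{\cal D}^j_\beta\}\propto\varepsilon^{ij}\varepsilon_{\alpha\beta}\overline W$ and ${\cal D}^i_\alpha\overline W=0$.

The derivatives ${\cal D}^1_\alpha$ anticommute, so we can set $A^1_\alpha=0$. The derivatives ${\cal D}^2_\alpha$ anticommute too, so a further $\theta_1$-independent transformation sets $A^2_\alpha=0$ at $\theta_1=0$. The condition ${\cal D}^i_\alpha\overline W=0$ now says that $\overline W$ is independent of $\theta_1$ and $\theta_2$. The mixed anticommutator then fixes $A^2_\alpha$, and we obtain

$$A^1_\alpha=0\,,\qquad A^2_\alpha\propto\theta_{1\alpha}\overline W(x_R,\bar\theta)\,. \tag{4.6}$$

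In this gauge ${\cal L}$ does not depend on $\theta_2$, so the integral (4.5) vanishes.

Only the one-loop determinants remain, and they are those of the undeformed theory. Without hypermultiplets, the complete bare action is therefore

$$S_{\rm bare}=S[\kappa h]+\frac c2\ln\frac M\Lambda\left[\int d^4x_R\,d^4\bar\theta\,{\rm Tr}_{\rm adj}\overline W{}^2+\int d^4x_L\,d^4\theta\,{\rm Tr}_{\rm adj}W^2\right]. \tag{4.7}$$

We fix $c$ so that $\kappa=0$ gives the standard N=2 super-Yang-Mills theory with dynamical scale $\Lambda$. The two integrals in the bracket differ by a topological term, so in perturbation theory they form a single counterterm.

Thus *the NAC theory is renormalizable to all orders, and neither $P$ nor $\kappa$ is renormalized*. The counterterm cannot be absorbed into $P$ and $\kappa$, so $\Lambda$ is an independent parameter.

With hypermultiplets, ${\rm Tr}_{\rm adj}$ is replaced by ${\rm Tr}_{\rm adj}-{\rm Tr}_{R'}$. The counterterm then vanishes for superconformal matter. In particular, *the NAC deformation of N=4 super-Yang-Mills theory is finite to all orders*.

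We return to the pure gauge theory and determine the finite corrections by the holomorphy argument of Seiberg [16]. Let $\tau$, $\bar\tau$ and $c_n$, with $n\geq1$, be the coefficients of ${\rm Tr}\,W^2$, ${\rm Tr}\,\overline W{}^2$ and ${\rm Tr}\,\overline W{}^{n+2}$ in eq. (4.7). Promote $\tau$ to a chiral background superfield, and $\bar\tau$ and $c_n$ to anti-chiral ones.

On the Coulomb branch, the two-derivative effective action is the sum of a chiral and an anti-chiral integral. The $c_n$ can occur only in the anti-chiral integral, and $\tau$ cannot occur there. For constant couplings, however, an $L$-loop graph with $j\geq1$ vertices $c_n$ is proportional to $(\tau+\bar\tau)^{1-L-j}$. Independence of $\tau$ leaves only $L=0$ and $j=1$.

Adding the standard one-loop term [16], we obtain the perturbatively exact master function

$$H_{\rm pert}(a)=\kappa h(a)+\sum_\gamma g(\gamma(a))\,,\qquad g(x)=\frac{x^2}{2}\left(\ln\frac{|x|}{\Lambda}-\frac32\right). \tag{4.8}$$

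The chiral half of the effective action is undeformed. It is the $\kappa=0$ case of the same function, so all our convexity statements below apply to it as well.

For real $P$, eq. (4.8) shows that the poles of $h$ survive to all loop orders. For imaginary $P$, we apply eq. (2.4) to ${\rm Tr}_{\rm adj}\,g$. Suppose that $|\gamma(a)|\ge m$ for all roots. Since $g'(x)=x(\ln|x/\Lambda|-1)$ and $g''(x)=\ln|x/\Lambda|$, the divided differences of $g'$ between two root values, or between a root value and zero, are at least $\ln(m/\Lambda)-1$. The matrix ${\rm ad}\,X$ has no entries between two zero weights. Together with eq. (3.6), this shows that the full Hessian of $H_{\rm pert}$ is positive definite whenever

$$\min_\gamma|\gamma(a)|>\Lambda\exp\left(1+\tfrac{27}{16}\,\kappa\,c_R\right),\qquad c_R=\frac{{\rm Tr}_RX^2}{{\rm Tr}_{\rm adj}X^2}\,. \tag{4.9}$$

Asymptotic freedom thus removes the instability at large $W$-boson masses for every simple gauge group, uniformly in $p$.

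## 5 $SU(N)$ non-perturbative master function

Perturbation theory does not cure the instability everywhere. For the adjoint of $SU(2)$, with fundamental eigenvalues $\pm a$, we have $H_{\rm pert}''=8[\kappa t''(2a)+\ln|2a/\Lambda|]$. When $\kappa$ is large, this can be negative even at $a\gg\Lambda$. We therefore have to include instantons.

We take the gauge group $SU(N)$ and a single-trace master function,

$$\kappa h(a)=\sum_{l=1}^NT(a_l)\,,\qquad T(0)=0\,,\qquad K\equiv\sup|T''|<\infty\,, \tag{5.1}$$

where $T$ is real and smooth, and $\sum a_l=0$. For imaginary $P$ this covers $R=N\oplus\bar N$, where $T=2\kappa t$. It also covers $SU(2)$ with any $R$. The $SU(2)$ theory of refs. [3,4] has $T(x)=\kappa\,t(2x)$. We put no restriction on $\kappa$, $p$ or $\Lambda>0$.

In Nekrasov's prescription, with $\epsilon_1=-\epsilon_2=\hbar$, the instanton sum runs over $N$-tuples of Young diagrams. Let $\psi_l(x)$ be the profile of the $l$-th diagram, drawn with mesh $\hbar$ and centered at $a_l$. It has slopes $\pm1$ and equals $|x-a_l|$ at large $|x|$. The partition function is [8,9]

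$$Z(a,\hbar)=\sum_{\rm diagrams}w\;\exp\left(-\frac1{\hbar^2}\int\varrho\,T\,dx\right),\qquad\varrho=\frac12\sum_l\psi_l''\,, \tag{5.2}$$

where $w$ is the undeformed weight, including the one-loop factor. The quantum master function is the limit of $-\hbar^2\ln Z$ as $\hbar\to0$.

To avoid the poles of $Z$ at $a_l-a_k\in\hbar{\mathbb Z}$, we set $\hbar=N\epsilon$ and approach a given $a$ through the points

$$a_l^{(\hbar)}\in\epsilon\rho_l+\hbar{\mathbb Z}\,,\qquad\sum_la_l^{(\hbar)}=0\,,\qquad\rho_l=\tfrac{N+1}2-l\,. \tag{5.3}$$

We need the following result (ref. [9], and sect. 3.3 of ref. [10]). At the points (5.3), the midpoints of the descending steps of all $N$ profiles are the midpoints of the descending steps of a single profile $\psi_\lambda$, with mesh $\epsilon$ and center $0$. Different $N$-tuples give different diagrams $\lambda$. Up to an overall factor proportional to a fixed power of $\epsilon$, which we drop,

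$$w=\prod_{\Box\in\lambda}\left(\frac{\Lambda}{\epsilon\,\ell(\Box)}\right)^2, \tag{5.4}$$

where $\ell(\Box)$ is the hook length. The theta angle is chosen so that these weights are positive.

We first set up the limiting problem. We call $(\psi_1,\ldots,\psi_N)$ *admissible with center $a$* if $|\psi_l'|\le1$ and the functions $\delta_l=\psi_l-|x-a_l|$ are non-negative, with $\int\delta_l\ln(2+|x|)\,dx<\infty$. We put

$$\delta(x)=\frac1N\sum_l\psi_l(x)-|x|\,,$$

so that $0\le\delta_l\le N\delta$. We define the energy

$$E[\delta]=Q[\delta]+\int\delta(x)\left(N^2\ln\frac{|x|}\Lambda+\frac N2T''(x)\right)dx\,,\qquad Q[\delta]=\frac{N^2}8\iint\left(\frac{\delta(x)-\delta(y)}{x-y}\right)^2dx\,dy\,. \tag{5.5}$$

For piecewise linear profiles, integration by parts gives the equivalent form

$$E=\int\varrho\,T\,dx+\iint\varrho(x)\varrho(y)\,g(x-y)\,dx\,dy\,. \tag{5.6}$$

Let $H_{\rm np}(a)$ be the infimum of $E$ over all admissible tuples with center $a$.

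Two inequalities control $E$. The first follows from the Fourier transform and the Cauchy-Schwarz inequality,

$$Q[u]=\frac{N^2}{8}\int|k|\,|\hat u(k)|^2dk\ \le\ \frac{\pi N^2}4\,\|u\|_2\,\|u'\|_2\,. \tag{5.7}$$

The function $\delta$ is non-decreasing for $x<0$ and non-increasing for $x>0$, with $|\delta'|\le2$. Hence $\|\delta'\|_2^2\le4\delta(0)$ and $\delta(0)^2\le2\int\delta$. A bound on the area $\int\delta$ thus bounds $\sup\delta$, $\|\delta\|_2$, $\|\delta'\|_2$ and $Q[\delta]$.

The second inequality holds for any $u\ge0$ with $|u'|\le b$, and any $\eta>0$:

$$\int u\ln\frac{|x|}\eta\,dx\ \ge\int_{|x|<e\eta}\big(u(x)-u(0)\big)\ln\frac{|x|}\eta\,dx\ \ge\ -c_0\,b\,\eta^2\,. \tag{5.8}$$

Here we used $\int_0^e\ln s\,ds=0$, and $c_0=2\int_0^es|\ln s|\,ds$.

Applying eq. (5.8) with a sufficiently large $\eta$ gives $E\ge\int\delta-{\rm const}$. Hence $H_{\rm np}$ is finite, and minimizing sequences have bounded area. By the Arzelà-Ascoli theorem, a subsequence converges locally uniformly. The coefficient of $\delta$ in eq. (5.5) is locally integrable, and at large $|x|$ it is positive and grows logarithmically. By Fatou's lemma the limit is therefore admissible and attains the infimum.

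A convex combination of admissible tuples is admissible, and its center is the same combination of the centers. Since $E$ is a positive quadratic form plus a linear term, we get

$$H_{\rm np}\big(sa+(1-s)a'\big)\le sH_{\rm np}(a)+(1-s)H_{\rm np}(a')\,,\qquad0\le s\le1\,. \tag{5.9}$$

In particular, $H_{\rm np}$ is continuous.

We now relate $H_{\rm np}$ to the sum (5.2) in four steps.

(i) *Large diagrams are negligible.* Comparing slopes, we find that the profiles in eq. (5.2) obey

$$\frac1N\sum_l\psi_l(x)=\frac1N\sum_l\psi_\lambda(x-\epsilon\rho_l)\,. \tag{5.10}$$

Hence $\int\delta=2\epsilon^2|\lambda|+O(\epsilon^2)$. Since $\int\varrho\,T=\frac N2\int\delta\,T''$, the exponential in eq. (5.2) is at most $C^{|\lambda|+1}$ for some constant $C$. The hook formula gives $\sum_{|\lambda|=n}w=(\Lambda/\epsilon)^{2n}/n!$. The terms with $|\lambda|>A/\epsilon^2$ therefore add up to at most $e^{-B/\epsilon^2}$, where $B\to\infty$ as $A\to\infty$. We fix a large $A$. The number of remaining terms is $e^{O(1/\epsilon)}$, so only the largest of them affects the limit of $\hbar^2\ln Z$.

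(ii) *The weight is given by the hook integral.* Let $E_0$ be the functional (5.5) with $T=0$, and let $\delta_\lambda=\psi_\lambda-|x|$. The hook integral of Logan-Shepp and Vershik-Kerov [17] reads

$$E_0[\delta_\lambda]=\frac{N^2}2\iint_{x<y}(1+\psi_\lambda'(x))(1-\psi_\lambda'(y))\ln\frac{y-x}\Lambda\,dx\,dy=2\hbar^2\sum_{\Box\in\lambda}\left[\ln\frac{\epsilon\,\ell(\Box)}\Lambda+O\big(\ell(\Box)^{-2}\big)\right]. \tag{5.11}$$

The second equality holds because boxes correspond to pairs of an ascending step and a later descending step, at distance $\epsilon\,\ell(\Box)$. Boxes of equal hook length form an antichain, so there are at most $\sqrt{2|\lambda|}$ of each length. Thus $-\hbar^2\ln w=E_0[\delta_\lambda]+O(\epsilon)$, uniformly for $|\lambda|\le A/\epsilon^2$.

(iii) *We may replace $\delta_\lambda$ by $\delta$.* By eq. (5.10), $\delta$ is an average of translates of $\delta_\lambda$ by $O(\epsilon)$, plus a bump at the origin of height and width $O(\epsilon)$. Hence $\delta-\delta_\lambda$ is $O(\epsilon)$ both uniformly and in $L^2$, and its derivative is bounded in $L^2$. Equation (5.7) then gives $Q[\delta]-Q[\delta_\lambda]=O(\sqrt\epsilon)$. The linear terms differ by $O(\epsilon)$, because $\ln|x|$ is the sum of an integrable function and a Lipschitz function. Each remaining term of eq. (5.2) is therefore $\exp\{-(E[\delta]+o(1))/\hbar^2\}$, uniformly.

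(iv) *The largest term gives $H_{\rm np}$.* Every term has $E[\delta]\ge H_{\rm np}(a^{(\hbar)})$, and the right-hand side tends to $H_{\rm np}(a)$. Conversely, take a minimizer with center $a$ and replace $\delta_l$ by $\max(\delta_l-\eta,0)$. These functions have compact support, and the energy converges to $H_{\rm np}(a)$ as $\eta\to0$, by eq. (5.7) and dominated convergence. At fixed $\eta$, they can be approximated uniformly by Young diagrams of mesh $\hbar$ that are centered at $a_l^{(\hbar)}$ and lie in a fixed interval. The energy converges again, for the same reasons.

We conclude that the limit exists for every real $a$ and is given by

$$-\lim_{\hbar\to0}\hbar^2\ln Z(a^{(\hbar)},\hbar)=H_{\rm np}(a)=\min_{{\rm center}\ a}E[\delta]\,. \tag{5.12}$$

This master function contains all instanton corrections and all orders in $P$.

## 6 Some limits, and the quantum scalar potential

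(i) At $P=0$ the function $T''$ is constant and merely rescales $\Lambda$ in eq. (5.5). By the theorem of Nekrasov and Okounkov [9,10], $H_{\rm np}$ is then the Seiberg-Witten prepotential [18] in the region where the branch points of the Seiberg-Witten curve are real and distinct.

(ii) At large $m=\min_{l\neq k}|a_l-a_k|$ we should recover eq. (4.8). Let $u=\sum_l\delta_l$. Substituting $\varrho=\sum_l\delta_{\rm Dirac}(x-a_l)+\frac12u''$ into eq. (5.6), and extending by continuity, we get

$$E=H_{\rm pert}(a)+Q[u/N]+\int u\left(\frac12T''+\sum_l\ln\frac{|x-a_l|}\Lambda\right)dx\,. \tag{6.1}$$

The choice $u=0$ gives $H_{\rm np}\le H_{\rm pert}$. For a lower bound, let $d(x)$ be the distance from $x$ to the nearest $a_l$. All the other distances are at least $m/2$, so the bracket in eq. (6.1) is at least $\ln(d/\eta)$, where $\eta=\Lambda e^{K/2}(2\Lambda/m)^{N-1}$. When $2e\eta\le m$, we can apply the estimate (5.8) around each $a_l$, with $b=2N$. This yields

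$$0\le H_{\rm pert}(a)-H_{\rm np}(a)\le2c_0N^2e^K\Lambda^2\left(\frac{2\Lambda}m\right)^{2N-2}. \tag{6.2}$$

The difference is thus at most of one-instanton size, in agreement with sect. 4.

We now turn to stability. By eq. (5.9), $H_{\rm np}$ is finite and convex on the whole real Cartan subalgebra. It is also symmetric in the $a_l$, so its gauge-invariant extension to traceless hermitian matrices is convex by the theorem of Davis [19]. The effective gauge kinetic matrix is therefore non-negative, as a distribution if $H_{\rm np}$ is not twice differentiable.

Let $\xi_l=\partial H_{\rm np}/\partial a_l$ be the dual periods. At a point where the derivative does not exist, $\xi$ stands for any subgradient. The $\xi_l$ are locally bounded. Comparing $H_{\rm np}$ at $a$ with its equal value at the point where $a_l$ and $a_k$ are exchanged gives $(a_l-a_k)(\xi_l-\xi_k)\ge0$. Equation (3.2) then shows that

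$$0\ \le\ V_{\rm np}=\frac12\sum_{l<k}(a_l-a_k)(\xi_l-\xi_k)\,|\phi_{lk}|^2\ <\ \infty \tag{6.3}$$

*for all values of the fields and of $\kappa$, $p$ and $\Lambda$*.

It remains to see where convexity is strict. Suppose that a vector $\xi$ with $\xi_1>\ldots>\xi_N$ is a subgradient at two points $a$ and $a'$. The two corresponding minimizers then both minimize $E-\sum\xi_la_l$ over admissible tuples with arbitrary center. Since $Q$ is strictly convex, they have the same $\delta$.

We now use the surface tension construction of ref. [9]. In terms of $n_l=\frac12(1-\psi_l')\in[0,1]$, the center is

$$a_l=\int\big(n_l(x)-{\bf 1}_{x<0}\big)\,dx\,, \tag{6.4}$$

while $\delta$ fixes the sum $n=\sum_ln_l$. At given $n(x)$, the combination $\sum\xi_ln_l(x)$ has a unique maximum, attained at

$$n_l=\min\{1,\max(0,\,n-l+1)\}\,. \tag{6.5}$$

The tuple defined by eq. (6.5) is admissible, because it obeys $\delta_l\le N\delta$. Both minimizers must therefore coincide with it, so that $a=a'$.

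If $H_{\rm np}$ is affine along a segment, a subgradient at the midpoint is a subgradient on the whole segment. By the above, two of its entries must be equal. Hence $H_{\rm np}$ is *strictly convex wherever all the magnetic central charges $\xi_l-\xi_k$ are non-zero*.

## 7 Conclusion

We have obtained the classical master function (2.1) and the scalar potential (3.3) for every gauge group, which completes the $SU(3)$ calculation begun in ref. [4]. The classical instability found there turns out to be universal.

The first question of ref. [4] has a positive answer for every simple gauge group, within the standard supergraph framework stated in sect. 4. The only divergence is the one-loop divergence of the undeformed theory. The reason is that the NAC relation (1.1) is invariant under a scaling that leaves no non-vanishing full superspace counterterm.

The second question has a positive answer for imaginary $P$. For any simple gauge group, the running coupling restores convexity in the region (4.9). For the single-trace $SU(N)$ theories, including the $SU(2)$ theory of refs. [3,4], instantons restore it everywhere. The deformation is non-convex as a function of $a$, but it is linear in the instanton profile, and so it cannot spoil the convexity of the energy (5.5).

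These stability results concern the two-derivative effective action, which is the part governed by the master function. The non-perturbative result uses Nekrasov's prescription for point-like instantons, with the limit taken along the points (5.3). Other ultraviolet completions may differ from it by contact terms. We have not treated instantons for real $P$, where $T''$ is unbounded, or for multi-trace master functions such as the adjoint trace of $SU(N)$ with $N\ge3$.
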